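\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=25mm]{geometry}
\usepackage{microtype}
\usepackage[unicode,colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}

\title{A counting proof of the one-sided Auslander--Lyndon theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20E05; Secondary 20E07, 20F14}
\keywords{Free groups, derived subgroups, Auslander--Lyndon theorem,
Schreier graphs, spanning trees}

\begin{document}
\begin{abstract}
We give a short proof of Tursunbaev's theorem that, in a noncyclic free
group, a normal subgroup $R$ lies in every subgroup $S$ for which
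$R'\le S'$. The proof consists of two edge counts in a Schreier graph,
and it treats all ranks and indices at once.
\end{abstract}
\maketitle

\section{Introduction}

A theorem of Auslander and Lyndon~\cite[Theorem~3]{AL} from 1955 says that
an inclusion $R'\le S'$ between the derived subgroups of two normal
subgroups of a noncyclic free group forces $R\le S$. By an example of
Dunwoody~\cite[p.~153]{Dun}, this fails if only $S$ is assumed to be normal.
The case in which only $R$ is normal was recorded as an open question
in~\cite[comment on Problem~F15]{BMS}, and was recently settled by
Tursunbaev~\cite[Theorem~1.1]{T}.

We give a simpler proof of his result. Throughout, $H'=[H,H]$.

\begin{theorem}\label{thm:main}
Let $R$ and $S$ be subgroups of a noncyclic free group $F$, of finite or
infinite rank. If $R\triangleleft F$ and $R'\le S'$, then $R\le S$.
\end{theorem}

The proof in~\cite{T} passes to $E=RS$ and then splits into two cases.
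If $R\cap S\le S'$, the first homology of $S$ embeds in that of $E$, and
results of Karrass and Solitar~\cite{KS} lead to $S=E$. Otherwise $S$ has
finite index in $E$. This case is handled with the five-term exact
sequence, the structure of the rational relation module of a finite group,
and a reduction to finite rank.

The new point here is that the first homology of $S$ embeds in that of $E$
in \emph{both} cases (Lemma~\ref{lem:sum}), so that the second argument
can be dropped altogether. We take from~\cite[Lemma~2.1]{T} two observations:
an element of $R\cap S$ traces the same $1$-chain from every vertex of the
Schreier graph, and a path with a given label is determined by the edge it
crosses at a given step (see also~\cite[Section~3]{T0}). They are used there
to bound the index. We instead add up the chains, with signs, over all
starting vertices; for finite index this sum is the classical transfer.

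The remaining step, Lemma~\ref{lem:tree}, is a restatement
of~\cite[Lemma~3.1]{T}. We prove it directly with a spanning tree, combining
the usual graph arguments for the Karrass--Solitar finite-index theorem and
Schreier's index formula (cf.~\cite{Imrich}). Neither of these results is
assumed. We rely only on the Nielsen--Schreier theorem, that subgroups of
free groups are free, and on the description~\eqref{eq:hurewicz} of the
homology of a Schreier graph.

\section{Summing chains over all vertices}

Let $E$ be a free group with basis $X$, and let $S\le E$. The Schreier graph
$\Gamma$ has vertex set $V=\{Sg:g\in E\}$ and, for each $v\in V$ and
$x\in X$, one oriented edge from $v$ to $vx$ with label $x$. A $1$-chain
$\alpha$ is a finite integer combination of these edges, and $\alpha(e)$
denotes the coefficient of the edge $e$.

For $v\in V$ and $g\in E$, let $\sigma_v(g)$ be the $1$-chain of the path
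that starts at $v$ and reads a word for $g$. It does not depend on the
choice of the word, and
\[
\sigma_v(gh)=\sigma_v(g)+\sigma_{vg}(h),
\qquad
\sigma_{vg}(g^{-1})=-\sigma_v(g).
\]
The fundamental group of $\Gamma$ at the vertex $S$ is $S$, and its
abelianization is the group $Z_1(\Gamma)=H_1(\Gamma;\Z)$ of $1$-cycles
\cite[Section~1.A and Theorem~2A.1]{Hatcher}. That is,
\begin{equation}\label{eq:hurewicz}
\sigma_S:S\longrightarrow Z_1(\Gamma)
\quad\text{is a surjective homomorphism with kernel }S'.
\end{equation}

Fix a word $w=s_1\cdots s_\ell$ with $s_j\in X^{\pm1}$, and an edge $e$
with label $x$. Consider the paths reading $w$, one from each vertex.
Every prefix of $w$ acts on $V$ as a permutation. So if $s_j=x^{\pm1}$,
exactly one of these paths crosses $e$ at its $j$th step, forwards if
$s_j=x$ and backwards if $s_j=x^{-1}$. For the other values of $j$, none
does. It follows that
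\begin{equation}\label{eq:count}
\text{at most $\ell$ of the paths reading $w$ cross $e$,}
\end{equation}
and, on counting the crossings with signs, that
\begin{equation}\label{eq:sum}
\sum_{v\in V}\sigma_v(w)(e)=\text{the exponent sum of $x$ in $w$.}
\end{equation}
By~\eqref{eq:count}, this sum has only finitely many nonzero terms,
even when $V$ is infinite.

\begin{lemma}\label{lem:sum}
Suppose that the free group $E$ is the product $RS$ of a normal subgroup
$R$ and a subgroup $S$ with $R'\le S'$. Then
\[
S\cap E'=S'.
\]
\end{lemma}

\begin{proof}
Clearly $S'\le S\cap E'$. Since $S$ maps onto $E/R$, we have $E'\le RS'$.
Thus an element of $S\cap E'$ can be written as $cs$ with $c\in R$ and
$s\in S'$, and then $c\in R\cap S\cap E'$. It suffices to show that
$c\in S'$.

Let $v\in V$. As $E=SR$, we can write $v=Sr$ with $r\in R$. Then
\begin{equation}\label{eq:conjugate}
rcr^{-1}\in R'c\subseteq S'c\subseteq S.
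\end{equation}
Hence $vc=v$, and by~\eqref{eq:hurewicz},
\[
\sigma_S(c)=\sigma_S(rcr^{-1})
=\sigma_S(r)+\sigma_v(c)-\sigma_S(r)=\sigma_v(c).
\]

Now apply~\eqref{eq:sum} to a word for $c$ and an arbitrary edge $e$.
Every term on the left equals $\sigma_S(c)(e)$, and the right side is zero
because $c\in E'$. Therefore $\sigma_S(c)(e)=0$. Thus $\sigma_S(c)=0$,
and $c\in S'$ by~\eqref{eq:hurewicz}.
\end{proof}

\section{Spanning trees and first homology}

\begin{lemma}\label{lem:tree}
Let $S$ be a subgroup of a noncyclic free group $E$ such that
$S\cap E'=S'$. If some nontrivial normal subgroup of $E$ lies in $S$,
then $S=E$.
\end{lemma}

\begin{proof}
Let $\lambda:Z_1(\Gamma)\to E/E'$ be the homomorphism that replaces each
edge by its label, so that $\lambda(\sigma_S(s))=sE'$ for $s\in S$.
By~\eqref{eq:hurewicz} and the equality $S\cap E'=S'$, it is injective.

Take a reduced word $w$ of length $\ell\ge1$ in the given normal subgroup.
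Then $vw=v$ for all $v\in V$. Let $x\in X$ be arbitrary, and choose a finite
set $Y\subseteq X$ of size $n\ge2$ that contains $x$ and all the generators
occurring in $w$. Delete from $\Gamma$ the edges whose labels are not in
$Y$, and let $\Delta$ be the component of the vertex $S$ in what remains.
Choose a spanning tree $T$ of $\Delta$.

Each edge of $\Delta$ outside $T$ forms a cycle together with a path in $T$.
These cycles are linearly independent, and $\lambda$ maps them into the
subgroup of $E/E'$ generated by $Y$, which is isomorphic to $\Z^n$.
Since $\lambda$ is injective, \emph{at most $n$ edges of $\Delta$ lie
outside $T$}.

The path reading $w$ from any vertex of $\Delta$ is a nonempty closed path
in $\Delta$ without backtracking. It cannot stay in a tree, so it crosses
one of the edges outside $T$. By~\eqref{eq:count}, the number $m$ of
vertices of $\Delta$ is therefore finite; indeed $m\le n\ell$.

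The graph $\Delta$ has $mn$ edges, of which $m-1$ lie in $T$. Hence
\[
mn-(m-1)\le n,
\qquad\text{that is,}\qquad
(m-1)(n-1)\le0.
\]
So $m=1$, and in particular $Sx=S$. Thus $S$ contains every $x\in X$.
\end{proof}

\section{Proof of the theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $R\ne1$. Then $R'\ne1$. Indeed, otherwise the free group
$R$ would be infinite cyclic, and so would be centralized by every square
in $F$. But for distinct basis elements $x,y$ of $F$, the centralizers
$\langle x\rangle$ and $\langle y\rangle$ of $x^2$ and $y^2$ intersect
trivially.

It follows that $E=RS$ is a noncyclic free group, and that $R'$ is a
nontrivial normal subgroup of $E$ contained in $S$.
Lemma~\ref{lem:sum} gives $S\cap E'=S'$, and Lemma~\ref{lem:tree} then
gives $S=E$. Hence $R\le S$.
\end{proof}

\begin{remark}
The same proof shows that the hypothesis $R'\le S'$ in
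Theorem~\ref{thm:main} can be replaced by
\[
R\cap S\ne1
\qquad\text{and}\qquad
[R,R\cap S]\le S'.
\]
In Lemma~\ref{lem:sum}, the inclusion $R'\le S'$ enters only
through~\eqref{eq:conjugate}, where $[R,R\cap S]$ can stand in place of $R'$.
Moreover, $R\cap S$ is normalized by $S$, and also by $R$ because
$[R,R\cap S]\le R\cap S'$. It therefore serves as the nontrivial normal
subgroup of $E=RS$ required in Lemma~\ref{lem:tree}.
\end{remark}

\end{document}
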